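\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gum}{\operatorname{Gum}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Decorated Poisson point processes]{A short proof of the Subag--Zeitouni characterization of decorated Poisson point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subag and Zeitouni related randomly shifted decorated Poisson point processes to Laplace functionals of the form $L[\theta_yf]=g(y-\tau_f)$. We give a short proof of their main theorem, using only standard facts on Laplace transforms. The decoration is obtained from a single limit, and the random shift from the continuity theorem.

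One clause of the theorem, which assumes some exponential moment of the decoration, is false as stated. We determine exactly which exponential moments suffice, proving the clause for these and giving counterexamples for all others. We also disprove the conjecture that accompanies the theorem.
\end{abstract}
\maketitle

\section{Introduction}

In a branching Brownian motion, particles diffuse independently on the line and split in two at rate one. After centering, the cloud of particles converges in distribution to a limit identified in \cite{ABBS,ABK}. It is a Poisson process of exponential intensity whose atoms are replaced by independent clusters, the whole being moved by an independent random amount. The Laplace functional of this limit has a rigid form, related to the freezing found by Derrida and Spohn \cite{DS}: changing the test function only translates a fixed profile. Subag and Zeitouni \cite{SZ} studied how far this rigidity forces the cluster structure. Their main theorem is the subject of this paper.

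A point process is a random locally finite counting measure on $\R$. We write $\theta_x\mu$ for the measure $\mu$ moved to the right by $x$, and $\M(\mu)$ for the supremum of its support. For $f\geq0$ put $\langle f,\mu\rangle=\int f\,d\mu$, $\theta_yf=f(\cdot-y)$, and
\[
L_\xi[f]=\E e^{-\langle f,\xi\rangle},\qquad L_\xi[f\,|\,y]=L_\xi[\theta_yf]=L_{\theta_{-y}\xi}[f].
\]
Let $C_c^+$ be the set of nonzero, nonnegative, continuous functions of compact support, and let $\Gum(y)=\exp(-e^{-y})$.

\begin{defn}
We write $\psi\sim DPPP(\nu,D)$ if $\psi\eqd\sum_i\theta_{\zeta_i}D_i$, where $(\zeta_i)$ is a Poisson process of intensity $\nu$ and the $D_i$ are i.i.d.\ copies of the point process $D$, independent of $(\zeta_i)$. The terms $\theta_{\zeta_i}D_i$ are the clusters, and $D$ is the decoration. If $Z$ is a real random variable independent of $\psi$, the law of $\theta_Z\psi$ is denoted $SDPPP(\nu,D,Z)$.
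\end{defn}

Three conditions on a point process $\xi$ and a nondecreasing function $g$ are compared in \cite{SZ}.
\begin{enumerate}
\item[(US)] For each $f\in C_c^+$ there is $\tau_f\in\R$ with $L_\xi[f\,|\,y]=g(y-\tau_f)$ for all $y$.
\item[(SUS)] (US) holds, and $g(y)=\E\Gum(c(y-Z))$ for some $c>0$ and some real random variable $Z$.
\item[(SDP)] $\xi\sim SDPPP(e^{-cx}dx,D,Z)$ for some $c>0$, $D$ and $Z$.
\end{enumerate}
We call $c$ the exponent in (SUS) and (SDP).

Our proof rests on the change of variables $F(s)=g(-c^{-1}\log s)$, $\Psi(f)=e^{c\tau_f}$, which turns (US) into $L_\xi=F\circ\Psi$. Under a tail condition on $g$, one limit shows that $e^{-\Psi}$ is the Laplace functional of a decorated Poisson process. Condition (SUS) then says that $F$ is a Laplace transform, and each sufficient condition for (SUS) exhibits $F$ as a limit of Laplace transforms.

Section \ref{sec:main} states the results, including two corrections to \cite{SZ}, and Section \ref{sec:rel} discusses earlier work. The proof of the main theorem occupies Sections \ref{sec:conv}--\ref{sec:direct}. Section \ref{sec:counter} contains the counterexamples. The only outside results in the proof of the main theorem are textbook facts, stated as (A1)--(A3) in the appendix.

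\section{Main Results}\label{sec:main}

The direct part of the theorem is proved under the standing assumption of \cite{SZ}.

\begin{assm}\label{ass}
Condition (US) holds and, for some $c=c_\xi>0$ and all $y\in\R$,
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\frac{1-g(x+y)}{1-g(x)}=e^{-cy}.
\end{equation}
\end{assm}

In particular $g<1$, as the ratio has to be defined for large $x$.

\begin{thm}\label{thm:main}
Let $\xi$ be a point process with $\xi\neq0$ almost surely.

\smallskip\noindent\textbf{Converse part.} (SDP) implies (SUS) with the same $Z$ and $c$, and with
\begin{equation}\label{eq:tau}
\tau_f=c^{-1}\log\int_\R e^{-cx}\bigl(1-L_D[f\,|-x]\bigr)\,dx .
\end{equation}

\noindent\textbf{Direct part.} Let Assumption \ref{ass} hold and put $c=c_\xi$. Then $\P\{\M(\xi)\le y\}=g(y-\tau_\M)$ for some $\tau_\M\in\R$. As $y\to\infty$, the process $\theta_{-y}\xi$ conditioned on $\M(\xi)>y$ converges in distribution to a point process $\bar\xi$ with finite maximum. With
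\[
D(\xi)=\theta_{-\M(\bar\xi)}\bar\xi,\qquad \hat D(\xi)=\theta_{\tau_\M+c^{-1}\log c}\,D(\xi),
\]
the following hold.
\begin{enumerate}
\item[(a)] If (SUS) holds with exponent $c$ and variable $Z$, then $\xi$ has the law $SDPPP(e^{-cx}dx,\hat D(\xi),Z)$.
\item[(b)] There are $\psi\sim DPPP(e^{-cx}dx,\hat D(\xi))$ and a random variable $Z$, not necessarily independent of $\psi$, such that $\xi\eqd\theta_Z\psi$.
\item[(c)] If $L_\xi[e^{\beta x}\,|\,\cdot\,]$ is a translate of $g$ for every $\beta>c$, then (SUS) holds with exponent $c$.
\item[(d)] (SUS) also holds with exponent $c$ under either of these conditions.
\begin{enumerate}
\item[(d1)] For $\psi_c\sim DPPP(e^{-cx}dx,D(\xi))$ and some function $\alpha$, the ratio $\psi_c((-y,\infty))/\alpha(y)$ converges in probability to a constant $u>0$ as $y\to\infty$.
\item[(d2)] $\E\exp\{tD(\xi)((-\epsilon,0))\}<\infty$ for some $t,\epsilon>0$ satisfying
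\begin{equation}\label{eq:threshold}
(e^t-1)(e^{c\epsilon}-1)\geq1 .
\end{equation}
\end{enumerate}
\end{enumerate}
\end{thm}

This is Theorem 9 of \cite{SZ} with two changes. (Statements and numbering from \cite{SZ} refer to its arXiv version.) The first is a sign: the shift defining $\hat D(\xi)$ appears there with the opposite one. To see which is right, take the Poisson process of intensity $e^{-(x-1)}dx$, with $g=\Gum$ and $Z=0$. Then $\tau_\M=1$ and $D(\xi)=\delta_0$, and the decoration in (a) must be $\delta_1$.

The second change is the restriction \eqref{eq:threshold}, which is absent from \cite{SZ}. We do not prove (d2) without it, because that statement is false, and for every triple $(c,t,\epsilon)$ violating \eqref{eq:threshold}.

\begin{thm}\label{thm:counter}
\textup{(i)} Let $c,t,\epsilon>0$ satisfy $(e^t-1)(e^{c\epsilon}-1)<1$. There is an almost surely nonzero $\xi$ satisfying Assumption \ref{ass} with $c_\xi=c$, and $\E\exp\{tD(\xi)((-\epsilon,0))\}<\infty$, for which (SUS) does not hold with exponent $c$.

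\textup{(ii)} There is an almost surely nonzero $\xi$ satisfying Assumption \ref{ass}, and $\E\exp\{tD(\xi)((-\epsilon,0))\}<\infty$ for some $t,\epsilon>0$, for which (SDP) does not hold with any exponent.
\end{thm}

Conjecture 10 of \cite{SZ} asserts that (US), (SUS) and (SDP) are equivalent under Assumption \ref{ass} alone. Part (ii) disproves it, even if the exponent is allowed to differ from $c_\xi$.

\section{Relations to other works}\label{sec:rel}

\subsection{The original proof}

In \cite{SZ}, the process $\bar\xi$ is reached through four auxiliary processes. Part (c) uses an auxiliary cluster process, (d1) uses a coupling, and the exponential moment clause is treated by large deviations. We need none of these. Bhattacharya's version for random scalings \cite{B} follows the construction of \cite{SZ}, and we know of no shorter proof in the literature.

We keep several ideas from \cite{SZ}: the definition of $D(\xi)$, the extension of (US) by monotone limits, the identity \eqref{eq:swap} and its use in (b), and the limit $\beta\downarrow c$ in (c). The idea behind (d2), to favor configurations with many points near the maximum, is also theirs.

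The error in their treatment of exponential moments is in the last lemma of \cite[Section 7]{SZ}. For logarithmic moment generating functions with $\Lambda_y=y\Lambda_1$, the Legendre transform is taken there to be $\Lambda_y^*(x)=\Lambda_1^*(x/y)$, whereas it equals $y\Lambda_1^*(x/y)$. With the factor $y$ restored, the function maximized in that proof can attain its supremum at $y=0$, and the claimed concentration fails. Applications of part (a), such as \cite{MM}, are not affected.

\subsection{Stability, tail processes and Schoenberg's theorem}

Decorated Poisson processes of exponential intensity were characterized by a stability property in \cite{DMZ,M}; we do not use this. The splitting of $\bar\xi$ into an exponential maximum and an independent shape is the polar decomposition of a tail process, as in Basrak and Segers \cite{BS}. Maillard and Mallein \cite{MM} use the continuity theorem to obtain the limiting conditional law of $\xi((y,\infty))$, a one-dimensional analogue of the first step of Proposition \ref{prop:dec}. Our proof of (d1) has the same mechanism as the proof of Schoenberg's theorem by the law of large numbers \cite{Kh}. The example for Theorem \ref{thm:counter}(ii) was suggested by the failure of Schoenberg-type theorems in finite dimension \cite{CKS}.

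\section{Proof of Theorem \ref{thm:main}: the converse part}\label{sec:conv}

Let $\psi\sim DPPP(e^{-cx}dx,D)$. By the Poisson formula (A2), for measurable $f\geq0$,
\begin{equation}\label{eq:poisson}
L_\psi[f\,|\,y]=\exp\{-e^{-cy}\Phi(f)\},\qquad \Phi(f)=\int_\R e^{-cx}\bigl(1-L_D[f\,|-x]\bigr)\,dx .
\end{equation}
Suppose $\xi=\theta_Z\psi$ with $Z$ independent of $\psi$, and let $f\in C_c^+$. Local finiteness gives $L_\psi[f]>0$, so $\Phi(f)<\infty$. With positive probability $D\neq0$, and then $\langle f,\theta_xD\rangle>0$ on a nonempty open set of $x$; so $\Phi(f)>0$. Thus $\tau_f=c^{-1}\log\Phi(f)$ is finite, and conditioning on $Z$ gives $L_\xi[f\,|\,y]=\E\Gum(c(y-\tau_f-Z))$. \qed

\section{Basic properties under (US)}\label{sec:basic}

Until the end of Section \ref{sec:direct}, $\xi$ is almost surely nonzero and satisfies Assumption \ref{ass}, and $c=c_\xi$.

The function $g$ is continuous, by dominated convergence. Its range is contained in $(0,1)$ and contains $L_\xi[f]$ for every $f\in C_c^+$. These numbers tend to $1$ along $f/n$, and to $\P\{\xi=0\}=0$ along any sequence $f_n\uparrow\infty$. So $g$ is a distribution function, and
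\[
F(s)=g(-c^{-1}\log s),\qquad F(0)=1,\quad F(\infty)=0,
\]
is continuous and nonincreasing on $[0,\infty]$, with $F(s)<1$ for $s>0$.

Let $\F$ be the class of lower semicontinuous functions $\R\to[0,\infty]$, that is, of increasing limits of sequences in $C_c^+\cup\{0\}$. It is closed under sums and contains $\chi_x=\infty\cdot\one_{(x,\infty)}$. Note that $e^{-\langle\chi_x,\mu\rangle}=\one\{\M(\mu)\le x\}$.

\begin{lem}\label{lem:Psi}
For every $f\in\F$ there is a unique $\Psi(f)\in[0,\infty]$ such that
\begin{equation}\label{eq:FPsi}
L_\xi[f\,|\,y]=F\bigl(e^{-cy}\Psi(f)\bigr),\qquad y\in\R,
\end{equation}
namely
\begin{equation}\label{eq:Psilim}
\Psi(f)=\lim_{y\to\infty}\frac{1-L_\xi[f\,|\,y]}{1-g(y)} .
\end{equation}
The map $\Psi$ is monotone, is continuous along increasing sequences, and satisfies $\Psi(\theta_xf)=e^{-cx}\Psi(f)$. Moreover, $0<\Psi(\chi_0)<\infty$.
\end{lem}

\begin{proof}
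By \eqref{eq:tail}, any value satisfying \eqref{eq:FPsi} is given by \eqref{eq:Psilim}. This yields uniqueness, monotonicity and the rule for shifts. For $f\in C_c^+$, \eqref{eq:FPsi} holds with $\Psi(f)=e^{c\tau_f}$, and $\Psi(0)=0$. If it holds for each $f_n$ and $f_n\uparrow f$, then it holds for $f$ with the value $\lim\Psi(f_n)$, since $F$ is continuous. This gives existence and continuity along increasing sequences.

Choose $f\in C_c^+$ with $f\geq\one_{[0,1]}$. Then
\[
(1-e^{-1})\,\P\{\xi([n,n+1])>0\}\le 1-g(n-\tau_f),
\]
which is summable over $n\geq0$ by \eqref{eq:tail} and the ratio test. By the Borel--Cantelli lemma and $\xi\neq0$, the maximum $\M(\xi)$ is almost surely finite. Its distribution function is $F(e^{-cy}\Psi(\chi_0))$, so $\Psi(\chi_0)$ is neither $0$ nor $\infty$.
\end{proof}

Thus $\P\{\M(\xi)\le y\}=g(y-\tau_\M)$ with $e^{c\tau_\M}=\Psi(\chi_0)$. Replacing $g$ by $g(\cdot-\tau_\M)$ only moves the constant $\tau_\M$ from $\hat D(\xi)$ to $Z$ in the statement of the theorem. We therefore assume from now on that
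\[
\tau_\M=0,\qquad\text{that is,}\qquad \Psi(\chi_0)=1 .
\]

\section{Construction of the decoration}\label{sec:dec}

\begin{prop}\label{prop:dec}
The limit $\bar\xi$ exists. Its maximum is exponential with rate $c$ and independent of $D=D(\xi)$. If $\psi\sim DPPP(ce^{-cx}dx,D)$, then
\begin{equation}\label{eq:psi}
L_\psi[f]=e^{-\Psi(f)},\qquad f\in\F .
\end{equation}
\end{prop}

\begin{proof}
Let $f\in C_c^+$. By \eqref{eq:Psilim}, as $y\to\infty$,
\[
\E\bigl[e^{-\langle f,\theta_{-y}\xi\rangle}\,\big|\,\M(\xi)>y\bigr]
=\frac{L_\xi[f\,|\,y]-L_\xi[f+\chi_0\,|\,y]}{1-g(y)}
\longrightarrow\Psi(f+\chi_0)-\Psi(f).
\]
For the function $sf$, this limit lies between $1-\Psi(sf)$ and $1$. As $s\downarrow0$ we have $F(\Psi(sf))=L_\xi[sf]\to1$, hence $\Psi(sf)\to0$. So by (A1), $\bar\xi$ exists and
\begin{equation}\label{eq:bar}
L_{\bar\xi}[f]=\Psi(f+\chi_0)-\Psi(f).
\end{equation}
By increasing limits, \eqref{eq:bar} extends to all $f\in\F$ that vanish on a left half-line. Both terms stay finite, since $\Psi(\chi_x)=e^{-cx}$.

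For $x\geq0$ and $f\in C_c^+\cup\{0\}$, three applications of \eqref{eq:bar} give
\begin{align*}
\E\bigl[e^{-\langle f,\bar\xi\rangle};\,\M(\bar\xi)>x\bigr]
&=L_{\bar\xi}[f]-L_{\bar\xi}[f+\chi_x]\\
&=\Psi(f+\chi_x)-\Psi(f)=e^{-cx}L_{\bar\xi}[\theta_{-x}f].
\end{align*}
So $\P\{\M(\bar\xi)>x\}=e^{-cx}$, and conditionally on this event $\bar\xi$ has the law of $\theta_x\bar\xi$. Recentering at the maximum removes the shift. Hence the conditional law of $D$ does not depend on $x$, which is the asserted independence.

If $f\in C_c^+$ vanishes on $(-\infty,0]$, then $f+\chi_0=\chi_0$, and \eqref{eq:bar} gives
\[
\Psi(f)=1-L_{\bar\xi}[f]=\int_\R ce^{-cx}\bigl(1-L_D[f\,|-x]\bigr)\,dx .
\]
Here the range $x\le0$ contributes nothing, because $\M(D)=0$. The two outer expressions are both multiplied by $e^{-cy}$ when $f$ is replaced by $\theta_yf$. So they agree on $C_c^+$, and by increasing limits on $\F$. The process $\psi$ is locally finite, as only finitely many clusters reach above any given level. Now (A2) gives \eqref{eq:psi}, as in \eqref{eq:poisson}.
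\end{proof}

\section{Proof of Theorem \ref{thm:main}: the direct part}\label{sec:direct}

We keep $D$ and $\psi$ from Proposition \ref{prop:dec}. With $a=c^{-1}\log c$ we have $\psi\eqd\theta_a\psi_c$, so that $\psi\sim DPPP(e^{-cx}dx,\hat D(\xi))$. Condition (SUS) with exponent $c$ reads
\begin{equation}\label{eq:SUS}
F(s)=\E\exp(-se^{cZ}),\qquad s>0 .
\end{equation}

\begin{proof}[Proof of (a)]
Take $Z$ independent of $\psi$. For $f\in C_c^+$, by \eqref{eq:psi} and \eqref{eq:SUS},
\[
L_{\theta_Z\psi}[f]=\E\exp\{-e^{cZ}\Psi(f)\}=F(\Psi(f))=L_\xi[f].\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
Let $G$ and $Y$ have distribution functions $\Gum(c\,\cdot)$ and $g$, with $G,Y,\xi,\psi$ independent. For $s>0$,
\begin{equation}\label{eq:sym}
\E F(se^{cG})=\P\{G+Y\le-c^{-1}\log s\}=\E\exp(-se^{cY}).
\end{equation}
At $s=\Psi(f)$ the two outer terms are $L_{\theta_G\xi}[f]$ and $L_{\theta_Y\psi}[f]$. Therefore
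\begin{equation}\label{eq:swap}
\theta_G\xi\eqd\theta_Y\psi .
\end{equation}
Given $(Y,\psi)$, draw $G'$ from the conditional law of $G$ given $\theta_G\xi$, evaluated at $\theta_Y\psi$. Then $(G',\theta_Y\psi)\eqd(G,\theta_G\xi)$, and so $\theta_{Y-G'}\psi\eqd\xi$.
\end{proof}

For (c) and (d) it is enough to show the following.
\begin{enumerate}
\item[(L)] For some $m>0$, the function $s\mapsto F(ms)$ is a pointwise limit on $(0,\infty)$ of Laplace transforms of measures on $[0,\infty)$.
\end{enumerate}
Indeed, by (A3), $F$ is then the Laplace transform of a measure on $[0,\infty)$. This measure has total mass $F(0)=1$ and gives mass $F(\infty)=0$ to the origin, which is \eqref{eq:SUS}.

\begin{proof}[Proof of (c)]
Put $R=\langle e^{\beta x},\xi\rangle$. The hypothesis says that $\E\exp(-e^{-\beta y}R)=g(y-\tau)$ for some $\tau$ and all $y$. Equivalently, $F(s^{c/\beta})=\E\exp(-se^{-\beta\tau}R)$ for all $s>0$. Letting $\beta\downarrow c$ gives (L).
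\end{proof}

\begin{proof}[Proof of (d1)]
For large $y$, necessarily $\alpha(y)>0$, and $f_y=\one_{(a-y,\infty)}/(u\alpha(y))$ belongs to $\F$. By hypothesis $\langle f_y,\psi\rangle\to1$ in probability, so \eqref{eq:psi} gives $\Psi(sf_y)\to s$ for $s>0$. Hence $\E e^{-s\langle f_y,\xi\rangle}=F(\Psi(sf_y))\to F(s)$, which is (L).
\end{proof}

For (d2) we need \eqref{eq:FPsi} for an unbounded weight in place of $e^{-\langle f,\cdot\rangle}$.

\begin{lem}\label{lem:transfer}
Let $H\geq0$ be a measurable function on counting measures and let $A>0$. If $\E H(\theta_x\psi)=\exp(-Ae^{cx})$ for all $x$, then $\E H(\theta_x\xi)=F(Ae^{cx})$ for almost every $x$.
\end{lem}

\begin{proof}
Put $h(x)=\E H(\theta_x\xi)$. By \eqref{eq:swap} and \eqref{eq:sym},
\[
\E h(x+G)=\E\exp(-Ae^{c(x+Y)})=\E F(Ae^{c(x+G)}).
\]
The variable $e^{-c(x+G)}$ is exponential with rate $e^{cx}$. As $x$ is arbitrary, the functions $w\mapsto h(-c^{-1}\log w)$ and $w\mapsto F(A/w)$ have the same finite Laplace transform. By (A3) they agree almost everywhere.
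\end{proof}

\begin{proof}[Proof of (d2)]
Let $T(\mu)$ be the number of distinct atoms of $\mu$ in $(-\epsilon,0]$, and for $v\le t$ put $H_v(\mu)=e^{vT(\mu)}\one\{\M(\mu)\le0\}$. Since the Poisson intensity has a density, different clusters almost surely share no atom. So $H_v(\theta_x\psi)$ is the product of the values of $H_v$ on the clusters, and (A2) gives
\[
\E H_v(\theta_x\psi)=\exp\{-e^{cx}A(v)\},\qquad
A(v)=1-\int_{-\epsilon}^0ce^{-cr}\bigl(\E e^{vT(\theta_rD)}-1\bigr)\,dr .
\]
For $-\epsilon<r\le0$ we have $1\le T(\theta_rD)\le1+D((-\epsilon,0))$. Hence $A$ is finite and continuous on $(-\infty,t]$, has a finite negative derivative on $(-\infty,t)$, and satisfies
\[
A(0)=1,\qquad A(t)\le1-(e^t-1)(e^{c\epsilon}-1)\le0 .
\]
The first inequality is strict unless $D((-\epsilon,0))=0$ almost surely, and in that case we may increase $t$. So we can assume $A(t)<0$. Then $A$ has a zero $v_0\in(0,t)$, and $m=-A'(v_0)\in(0,\infty)$.

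By Lemma \ref{lem:transfer}, for almost every $x$ the identity $\E H_v(\theta_x\xi)=F(e^{cx}A(v))$ holds for all rational $v<v_0$. It then holds for all $v<v_0$, its left side being monotone and its right side continuous in $v$. Taking $v=v_0-se^{-cx}$ with $s>0$, we get
\[
\E\Bigl[H_{v_0}(\theta_x\xi)\exp\{-se^{-cx}T(\theta_x\xi)\}\Bigr]=F\bigl(e^{cx}A(v_0-se^{-cx})\bigr).
\]
The left side is a Laplace transform in $s$, and the right side tends to $F(ms)$ as $x\to\infty$. This is (L), and Theorem \ref{thm:main} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}: the counterexamples}\label{sec:counter}

We first express the decoration through $\Psi$, normalized by $\Psi(\chi_0)=1$. For $f\in C_c^+$ and $x>0$, Proposition \ref{prop:dec} and \eqref{eq:bar} give
\[
\int_0^xce^{-cr}L_{D(\xi)}[f\,|-r]\,dr=L_{\bar\xi}[f+\chi_x]=\Psi(f+\chi_0)-\Psi(f+\chi_x).
\]
The integrand is continuous, so
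\begin{equation}\label{eq:LD}
L_{D(\xi)}[f]=\lim_{x\downarrow0}\frac{\Psi(f+\chi_0)-\Psi(f+\chi_x)}{cx}.
\end{equation}
For $\beta>0$ we write $I_\beta(f)=\int(1-e^{-f(x)})\beta e^{-\beta x}dx$.

\begin{proof}[Proof of (i)]
Choose $\beta>c$ such that $\kappa=(e^t-1)(e^{\beta\epsilon}-1)<1$, and put $\gamma=c/\beta$. Let $\P\{W>w\}=w^{-\gamma}$ for $w\geq1$. Given $W$, let $\xi$ be a Poisson process of intensity $W\beta e^{-\beta x}dx$. With $\phi(s)=\E e^{-sW}$,
\[
L_\xi[f\,|\,y]=\phi\bigl(e^{-\beta y}I_\beta(f)\bigr).
\]
As $s\downarrow0$,
\[
1-\phi(s)=\int_0^\infty e^{-r}\min\{1,(s/r)^\gamma\}\,dr\sim\Gamma(1-\gamma)s^\gamma .
\]
So Assumption \ref{ass} holds with $g(y)=\phi(e^{-\beta y})$ and $c_\xi=c$. Here $F(s)=\phi(s^{1/\gamma})$ and $\Psi=I_\beta^\gamma$. Since $W\geq1$, we have $F(s)\le\exp(-s^{1/\gamma})$, which decays faster than any exponential. No function of the form \eqref{eq:SUS} does so, and (SUS) fails with exponent $c$.

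On the other hand, $I_\beta(f+\chi_0)-I_\beta(f+\chi_x)=\int_0^xe^{-f(r)}\beta e^{-\beta r}dr$, so \eqref{eq:LD} gives
\[
L_{D(\xi)}[f]=e^{-f(0)}\Bigl(1+\int_{-\infty}^0(1-e^{-f(x)})\beta e^{-\beta x}dx\Bigr)^{\gamma-1}.
\]
Thus $D(\xi)$ is $\delta_0$ plus a Poisson process on $(-\infty,0)$ of random intensity $V\beta e^{-\beta x}dx$, where $V$ is a standard Gamma variable of shape $1-\gamma$. Consequently
\[
\E\exp\{tD(\xi)((-\epsilon,0))\}=\E e^{\kappa V}=(1-\kappa)^{\gamma-1}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
The stable density $p_v(w)=v(4\pi w^3)^{-1/2}e^{-v^2/(4w)}$ on $(0,\infty)$ has Laplace transform $e^{-v\sqrt s}$. With $r=(w_1^{-1}+w_2^{-1})/4$,
\[
\tfrac43\,p_1(w_1)p_1(w_2)-\tfrac13\,p_2(w_1)p_2(w_2)=\frac{e^{-r}-e^{-4r}}{3\pi(w_1w_2)^{3/2}}>0 .
\]
This is therefore the density of a pair $(W_1,W_2)$, and
\[
\E e^{-s_1W_1-s_2W_2}=\varphi(\sqrt{s_1}+\sqrt{s_2}),\qquad \varphi(s)=\tfrac43e^{-s}-\tfrac13e^{-2s}.
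\]
The function $\varphi$ is decreasing and $\varphi'(0)=-2/3$. It is not the Laplace transform of a positive measure, because $\varphi'''(0)>0$.

Given $(W_1,W_2)$, let $\xi_1,\xi_2$ be independent Poisson processes of intensities $2W_ke^{-2x}dx$, $k=1,2$. Put $\xi=\xi_1+2\xi_2$, so that the atoms of $\xi_k$ carry mass $k$. Then
\[
L_\xi[f\,|\,y]=\varphi\bigl(2e^{-y}\Psi(f)\bigr),\qquad \Psi(f)=\tfrac12I_2(f)^{1/2}+\tfrac12I_2(2f)^{1/2}.
\]
So Assumption \ref{ass} holds with $g(y)=\varphi(2e^{-y})$ and $c_\xi=1$. Let $D_0$ be the decoration found in (i) for $c=1$, $\beta=2$. By \eqref{eq:LD}, $D(\xi)$ is distributed as $D_0$ or $2D_0$, with probability $1/2$ each. It therefore has the required exponential moment for small $t$ and $\epsilon$.

Suppose that $\xi\sim SDPPP(e^{-bx}dx,D,Z)$ for some $b>0$, and put $\phi(s)=\E\exp(-se^{bZ})$. Consider the three events that $(y,\infty)$ contains no atom of mass $1$, no atom of mass $2$, and no atom of either mass. By construction, their probabilities are
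\[
\varphi(e^{-y}),\qquad\varphi(e^{-y}),\qquad\varphi(2e^{-y}).
\]
Different clusters share no atom, so each event says that no cluster has an atom of the kind in question. By (A2), the probabilities also equal
\[
\phi(a_1e^{-by}),\qquad\phi(a_2e^{-by}),\qquad\phi(a_3e^{-by})
\]
for some constants $a_k$, and the union bound gives $a_3\le a_1+a_2$. Comparing, we find $\varphi(s)=\phi(a_1s^b)$ with $0<a_1<\infty$. As $\phi$ is strictly decreasing, $a_2=a_1$ and $a_3=2^ba_1$. Hence $b\le1$. But then $\varphi$ is a mixture of the functions $\exp(-vs^b)$, $v>0$, each of which is the Laplace transform of a positive measure \cite[Section XIII.6]{F}. This is a contradiction.
\end{proof}

\section{Appendix: point processes and Laplace transforms}

The space of locally finite counting measures on $\R$ carries the vague topology, in which it is Polish. We have used the following standard facts.

\begin{enumerate}
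\item[(A1)] The law of a point process is determined by its Laplace functional on $C_c^+$. Suppose that for every $f\in C_c^+$ we have $L_{\eta_n}[f]\to\ell(f)$, and $\ell(sf)\to1$ as $s\downarrow0$. Then $\eta_n$ converges in distribution to a point process with Laplace functional $\ell$. (The second condition makes each sequence $\langle f,\eta_n\rangle$ tight; apply \cite[Theorems 3.1, 4.2 and Lemma 4.5]{Ka}.)

\item[(A2)] If $(z_i)$ is a Poisson process of $\sigma$-finite intensity $\nu$ and $h\geq0$ is measurable, then $\E\prod_ih(z_i)=\exp\{-\int(1-h)\,d\nu\}$, provided that $h\le1$ or $\int|1-h|\,d\nu<\infty$ \cite[Chapter 3]{Ki}. We apply this to the marked process $(\zeta_i,D_i)$ \cite[Chapter 5]{Ki}.

\item[(A3)] A measure on $[0,\infty)$ whose Laplace transform is finite on $(0,\infty)$ is determined by that transform. A finite pointwise limit on $(0,\infty)$ of such transforms is again the Laplace transform of a measure on $[0,\infty)$ \cite[Section XIII.1]{F}.
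\end{enumerate}

\end{document}
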